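\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\x}{\times}
\newcommand{\orb}{\mathrm{orb}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[K-contact manifolds with prescribed torsion]{K-contact Smale-Barden manifolds with prescribed torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Smale-Barden manifold $M$ satisfying the G-K condition is K-contact whenever $\bt(M)\leq b_2(M)-5$, with no further restriction on its torsion. Hence every G-K manifold becomes K-contact after a connected sum with six copies of $S^2\x S^3$. We also show that the G-K condition alone is not sufficient, by means of examples with $b_2=0$ and $b_2=1$. In the extremal case $\bt(M)=b_2(M)+1$ we give spin and non-spin Sasakian examples for every $b_2\geq 1$ and every genus.
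\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Once a class of manifolds has been classified, one can hope to decide exactly which of its members support a given geometric structure. Closed simply connected $5$-manifolds, or \emph{Smale-Barden manifolds}, are determined \cite{B,S} by the group
\[
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)}\Big),\qquad k=b_2(M),
\]
together with the Barden invariant $i(M)$, which encodes $w_2(M)$. The structures that concern us are the Sasakian and the K-contact ones, which play in odd dimensions the role of K\"ahler and symplectic structures \cite{BG}. Put
\[
t(p)=\#\{i\mid c(p^i)>0\},\qquad \bt(M)=\max_p t(p),\qquad \bc(M)=\tfrac12\max_{p,i} c(p^i).
\]
By the work of Koll\'ar \cite{K}, a K-contact Smale-Barden manifold satisfies the \emph{G-K condition} \cite[Corollary 10.2.11]{BG}:
\begin{itemize}
\item $\bt(M)\leq k+1$;
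\item $i(M)=0$ (spin), or $i(M)=\infty$ (non-spin) and $t(2)\leq k$.
\end{itemize}
In this case all the numbers $c(p^i)$ are even.

Boyer and Galicki \cite[Question 10.2.1]{BG} asked whether this condition guarantees a Sasakian structure. There are obstructions for $k=0$ \cite{K} and for $k=2$ \cite{Mu2}. Both rely on bounds for the number of singular points of an algebraic surface, which are not available for symplectic orbifolds. This leaves the K-contact form of the question: \emph{is every G-K manifold K-contact?}

The answer is affirmative if $\bt(M)\leq 1$ and $k\geq1$, by Mu\~noz and Tralle \cite{MT2}. For $\bt(M)\geq 2$, the known constructions produce particular families, in which the numbers $\frac12c(p^i)$ take special values. After \cite{MRT,CMRV}, where these numbers are at most $3$, Mu\~noz \cite{Mu} obtained K-contact examples with $\bt(M)=k+1$ and $\bc(M)=2$. Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST} reached $\bc(M)=1$ for every $k$, and more generally treated the case where all the non-zero $\frac12c(p^i)$ equal one triangular number. The manifolds of \cite{Mu2,MR} have $k=2$, many primes, and values of the form $9n^2+1$.

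Our main result removes every restriction on the torsion, at the cost of an additive constant in the bound for $\bt(M)$.

\begin{theorem}\label{thm:main}
Let $M$ be a Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and $\bt(M)\leq b_2(M)-5$. Then $M$ admits a K-contact structure. If $\bt(M)\leq b_2(M)-20$, the structure can be taken semi-regular.
\end{theorem}

\begin{corollary}\label{cor:stable}
If $M$ satisfies the G-K condition, then $M\,\#\,6(S^2\x S^3)$ admits a K-contact structure.
\end{corollary}

Some stabilization is needed, because the question above has a negative answer.

\begin{theorem}\label{thm:no}
Let $p_1,\ldots,p_{14}$ be distinct primes. The two spin Smale-Barden manifolds with second homology
\[
\bigoplus_{g=1}^{14}\ZZ_{p_g}^{2g}\qquad\text{and}\qquad
\ZZ\oplus\bigoplus_{j=1}^{3}\Big(\ZZ_{p_j}^{4j-2}\oplus\ZZ_{p_j^2}^{4j}\Big)
\]
satisfy the G-K condition and admit no K-contact structure.
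\end{theorem}

Both manifolds lie in the extremal case $\bt(M)=k+1$, which is the one studied in \cite{Mu}. For this case we also prove the following existence statement, by adapting the construction of \cite{CMST}. Taking $g=2$ gives the main theorem of \cite{Mu}, for every $k\geq1$ and with Sasakian structures.

\begin{theorem}\label{thm:extremal}
Let $k,g\geq1$ and let $p$ be a prime not dividing $2g+1$. There is a Sasakian Smale-Barden manifold $M$ with $H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{i=1}^{k+1}\ZZ_{p^i}^{2g}$, which is spin if $p=2$ and non-spin if $p$ is odd.
\end{theorem}

These results do not complete the classification. They confine it to the six values $k-4\leq\bt(M)\leq k+1$. We do not know the least number that can replace $6$ in Corollary \ref{cor:stable}, nor whether Theorem \ref{thm:no} has an analogue for each $k\geq2$.

Theorem \ref{thm:main} rests on a construction in dimension $4$. Each prime requires a family of disjoint symplectic surfaces, and the point is that $b_2$ depends neither on the genera nor on the number of families.

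\begin{theorem}\label{thm:four}
Let $s\geq0$, $r\geq1$, and let $g_{ji}\geq1$ be integers, for $1\leq j\leq r$, $1\leq i\leq s+2$. There is a closed simply connected symplectic $4$-manifold $X$ with $b_2(X)=s+23$, containing a chain $\Theta$ of fifteen symplectic spheres of self-intersections $-2,\ldots,-2,-3$, and connected symplectic surfaces $D_{ji}\subset X-\Theta$ of genus $g_{ji}$, such that:
\begin{enumerate}
\item the surfaces with the same index $j$ are disjoint, and the union of all the surfaces has only transverse positive double points;
\item $X-\Theta-\bigcup_iD_{ji}$ is simply connected for each $j$;
\item $\pi_1\big(X-\Theta-\bigcup_{j,i}D_{ji}\big)$ is abelian;
\item $X-\Theta$ is not spin.
\end{enumerate}
\end{theorem}

The families come from different conic bundles on a single rational surface. A Gompf connected sum \cite{Go} turns the conics into tori. We wind each torus around the neck of the sum a prescribed number of times, and one knot surgery \cite{FS} converts winding into genus. Lagrangian spheres and rim tori in a sum of rational surfaces were used for K-contact manifolds in \cite{Mu2}. Braiding as a source of symplectic surfaces goes back to \cite{FS2}; see also \cite{EP}.

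Section \ref{sec:seifert} deals with Seifert bundles. The manifold of Theorem \ref{thm:four} is built in Section \ref{sec:construction}, and the fundamental groups are computed in Section \ref{sec:pi1}. We prove Theorem \ref{thm:main} in Section \ref{sec:kcontact}, and Theorems \ref{thm:no} and \ref{thm:extremal} in Section \ref{sec:extremal}.

\section{Seifert bundles over cyclic orbifolds}\label{sec:seifert}

We use the terminology of \cite{K,Mu}. Let $\cX$ be a closed symplectic cyclic $4$-orbifold, with underlying space $X$. This space has finitely many singular points $x$, whose links are lens spaces of orders $d(x)>1$. Let $X^o$ be their complement. The isotropy surfaces $D_i$ are symplectic and have multiplicities $m_i>1$. At most two of them pass through any point. They do so as the coordinate axes of a chart, and then their multiplicities are coprime. In particular $D_i\cdot D_j\geq 0$ for $i\neq j$. The group $\pi_1^{\orb}(\cX)$ is the quotient of $\pi_1(X^o-\bigcup D_i)$ by the relations $\gamma_i^{m_i}=1$, where $\gamma_i$ is a meridian of $D_i$.

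Conversely, start with a symplectic or K\"ahler orbifold with isolated cyclic singularities, and with symplectic (respectively complex) surfaces $D_i$ in the position just described. Any multiplicities that are coprime at the intersections define a symplectic (respectively K\"ahler) cyclic orbifold \cite[Propositions 22 and 23]{Mu}, \cite[Section 2]{Mu2}. Transverse positive double points can be put in the required form by a local isotopy \cite[Lemma 6]{MRT}.

A closed K-contact $5$-manifold has a quasi-regular K-contact structure \cite{MT}, and so it is a Seifert bundle over some $\cX$. A Seifert bundle whose Chern class is represented by an orbifold symplectic form is K-contact \cite[Theorems 19 and 21]{MRT}, and it is Sasakian if the form is K\"ahler \cite[Section 7.5]{BG}. The structure is \emph{semi-regular} if $X=X^o$.

\begin{theorem}[{\cite{K}, \cite[Theorem 36]{Mu}}]\label{thm:homology}
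Let $M\to\cX$ be a Seifert bundle with $H_1(M,\ZZ)=0$ and $b_2(M)=k$. Then $b_1(X)=0$, $b_2(X)=k+1$, the map $H^2(X,\ZZ)\to\bigoplus H^2(D_i,\ZZ_{m_i})$ is onto, and
\[
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_i\ZZ_{m_i}^{2g(D_i)}\Big).
\]
\end{theorem}

Thus the surfaces whose multiplicity is divisible by a given prime are disjoint and linearly independent in $H_2(X,\QQ)$.

From now on assume $\pi_1^{\orb}(\cX)=1$. Let $\Lambda=H^2(B\cX,\ZZ)$ be the group of orbifold line bundles, where $B\cX$ is the classifying space. It is free of rank $b_2(X)$. We call $L\in\Lambda$ \emph{faithful} at a point if the isotropy group acts faithfully on the fiber, and faithful if this holds everywhere. The circle bundle of a faithful $L$ is a Seifert bundle.

Restriction to generic points of the $D_i$ gives an exact sequence
\begin{equation}\label{eqn:Lambda}
0\to\Lambda_0=H^2(X^o,\ZZ)\to\Lambda\to\bigoplus_i\ZZ_{m_i}.
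\end{equation}
Let $\cO_i\in\Lambda$ be the bundle of the suborbifold $D_i$, with Chern class $[D_i]/m_i$. The canonical bundle of $\cX$ is
\begin{equation}\label{eqn:K}
K=K_0+\sum_i(m_i-1)\,\cO_i,
\end{equation}
where $K_0\in\Lambda_0$ is the canonical class of $X^o$. The bundle $K$ is faithful at all points of $X^o$.

\begin{lemma}\label{lem:bundle}
Suppose that $b_2(X)\geq2$, and let $L_0\in\Lambda-2\Lambda$ be faithful. Then there is a simply connected K-contact Seifert bundle $M\to\cX$, which is spin if and only if $K\in2\Lambda$ or $K-L_0\in2\Lambda$. If $\cX$ is K\"ahler with $h^{2,0}=0$, then $M$ can be taken Sasakian.
\end{lemma}

\begin{proof}
Let $n$ be twice the least common multiple of the orders of the isotropy groups. All elements of $L_0+n\Lambda$ are faithful, and none of them is divisible by a prime factor of $n$. The symplectic (or K\"ahler) classes form an open cone in $\Lambda\otimes\RR$. Take a basis of $\Lambda$ whose first vector lies in this cone, and choose $L=(y_1,y_2,\ldots)\in L_0+n\Lambda$ with $y_2\neq0$. We then change $y_1$, within its class modulo $n$, so that it is large and congruent to $1$ modulo every prime dividing $y_2$ but not $n$. Now $L$ is primitive and lies in the cone.

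The circle bundle $M$ of $L$ is therefore K-contact (or Sasakian). As $B\cX$ is simply connected and $L$ is primitive, $L\colon\pi_2(B\cX)\to\ZZ$ is onto, so $\pi_1(M)=1$. The bundle $TM$ is the sum of a trivial line and the pull-back of $T\cX$, hence $w_2(M)$ is the pull-back of $K$ modulo $2$. By the Gysin sequence, the kernel of $H^2(B\cX,\ZZ_2)\to H^2(M,\ZZ_2)$ is generated by $L\equiv L_0$. Since $\Lambda/2\Lambda$ injects into $H^2(B\cX,\ZZ_2)$, the result follows.
\end{proof}

\begin{lemma}\label{lem:odd}
If $X^o$ is not spin, then $K\notin2\Lambda$.
\end{lemma}

\begin{proof}
If some $m_i$ is even, then $K$ maps to a generator of $\ZZ_{m_i}$, so it is not divisible by $2$. If all $m_i$ are odd, then $\Lambda_0$ has odd index in $\Lambda$. So $K\in 2\Lambda$ and (\ref{eqn:K}) would give $K_0\in2\Lambda\cap\Lambda_0=2\Lambda_0$.
\end{proof}

\section{A symplectic $4$-manifold with surfaces of prescribed genus}\label{sec:construction}

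Throughout this section and the next, $s$, $r$ and $g_{ji}$ are as in Theorem \ref{thm:four}.

\subsection{First building block}
We need a rational surface with infinitely many conic bundles, all of which contain the same long chain of curves in a fiber.

\begin{lemma}\label{lem:conics}
There is a rational surface $Y_0$ with $b_2=18$, containing an irreducible anticanonical curve $C$ with an ordinary cusp and $C^2=-8$, and a chain $\Theta_1,\ldots,\Theta_{15}$ of $(-2)$-curves disjoint from $C$, with the following property. There are rulings $\varphi_j\colon Y_0\to\CP^1$, $j\geq1$, with fiber classes $f_j$, such that
\[
f_j\cdot C=2,\qquad f_j\cdot f_{j+1}=1,\qquad f_j\cdot f_l>0\quad(j\neq l).
\]
Each $\varphi_j$ has a single singular fiber. It is reduced, and consists of the chain with a $(-1)$-curve attached at each end.
\end{lemma}

\begin{proof}
Let $C\subset S=\CP^1\x\CP^1$ be a cuspidal curve of bidegree $(2,2)$, let $q\in C$ be a smooth point, and let $f,f'$ be the classes of the rulings. Consider
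\[
\alpha=f|_C-2q,\qquad \beta=f'|_C-2q\qquad\text{in }\mathrm{Pic}^0(C)\cong\CC.
\]
Call $(S,C,q,f,f')$ \emph{good} if $\alpha,\beta$ are linearly independent over $\QQ$. The difference $\alpha-\beta$ does not depend on $q$, and it is non-zero because $H^0(\cO(1,-1))=H^1(\cO(-1,-3))=0$. As $q$ varies, $\alpha$ takes all values. So we can start with good data.

Let $Y_0$ be the blow-up of $S$ at $q$ and at fifteen further infinitely near points along $C$. The exceptional locus consists of the chain $\Theta_1,\ldots,\Theta_{15}$ and a last $(-1)$-curve $e$, which meets $\Theta_{15}$ and $C$. If $E$ is the sum of the sixteen total exceptional classes, then $C=2f+2f'-E$ on $Y_0$.

As $\beta\neq0$, the fiber of $f'$ through $q$ meets $C$ transversely, at $q$ and at a second point $q'$ with $q'-q=\beta$. Its preimage in $Y_0$ is the reduced chain $e'+\Theta_1+\cdots+\Theta_{15}+e$, where $e'$ is the strict transform. Contract $e',\Theta_1,\ldots,\Theta_{15}$ in this order. We obtain a Hirzebruch surface $S'$ in which $C$ is anticanonical, and $Y_0$ is the sixteen-fold blow-up of $S'$ at $q'$ along $C$. The class
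\[
f''=f+8f'-E=6f'-f+C
\]
is orthogonal to the contracted curves, and satisfies $(f'')^2=0$, $f'\cdot f''=1$ and $f''\cdot C=2$. So $S'$ has even intersection form. Since $C$ is irreducible, $S'$ is $\mathbb{F}_0$ or $\mathbb{F}_2$. In the second case the negative section would have class $f''-f'$ and be disjoint from $C$, whereas $(f''-f')|_C=\alpha+7\beta\neq0$. Therefore $S'=\CP^1\x\CP^1$, with rulings $f',f''$. The invariants of $(S',C,q',f',f'')$ are $-\beta$ and $\alpha+6\beta$, so these data are good again.

Iterating from $f_0=f$, $f_1=f'$, we get rulings of $Y_0$ with the stated fibers and with $f_{l+1}=6f_l-f_{l-1}+C$. Hence $f_j\cdot f_{l+1}=6f_j\cdot f_l-f_j\cdot f_{l-1}+2$. Starting from $f_j\cdot f_j=0$ and $f_j\cdot f_{j+1}=1$, this shows that $f_j\cdot f_l$ increases strictly for $l\geq j$.
\end{proof}

Blow up $Y_0$ at $e\cap\Theta_{15}$. The strict transform $\Theta$ of the chain has self-intersections $-2,\ldots,-2,-3$. The strict transform of $e$, still called $e$, has square $-2$, meets $C$ once and is disjoint from $\Theta$. Next blow up $s$ general points $x_1,\ldots,x_s$, with exceptional curves $E_1,\ldots,E_s$. Call the resulting surface $Y$. Then $\chi(Y)=s+21$.

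For $j\leq r$ and $i\leq s$, let $F_{ji}\subset Y$ be the strict transform of the fiber of $\varphi_j$ through $x_i$. The maps $(\varphi_j,\varphi_l)$ are dominant for $j\neq l$. So for general points $x_i$ the $F_{ji}$ are smooth rational curves, transverse to $C$ and disjoint from $\Theta$. Moreover $F_{ji}\cdot E_{i'}=\delta_{ii'}$, and no two of the $F_{ji}$ meet on $C$ or on any $E_i$.

We also choose, one after another, general fibers $F'_{ji}$ of $\varphi_j$, for $j\leq r$ and $i\leq s+2$. Each is transverse to $C$ and to the curves already chosen, and avoids the points where two of these meet. Let $\cF$ be the union of all the curves $F_{ji}$ and $F'_{ji}$. Curves with the same index $j$ are disjoint.

We fix a K\"ahler form on $Y$ and make two local changes, inside small disjoint balls.

First, at each point where $\cF$ is not a normal crossing divisor, we translate the branches slightly and cut off the translations near the boundary of the ball, where the branches are disjoint. The curves stay symplectic, and now have only transverse positive double points. This does not affect the $F'_{ji}$.

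Second, take coordinates $(x,y)$ at the cusp in which $C=\{y^2=x^3\}$. We may assume that the K\"ahler form is a multiple of the standard one there. Replace $C$ by the zero set of
\[
h=y^2-x^3+\delta^2x,
\]
with $\delta>0$ small and the last term cut off near the boundary of the ball. This gives a symplectic torus $C_\delta$ of square $-8$. The sets
\begin{align*}
L_a&=\{(x,y)\in\RR\x i\RR\mid 0\leq x\leq\delta,\ h\geq0\},\\
L_b&=\{(x,y)\in\RR\x\RR\mid -\delta\leq x\leq0,\ h\leq0\}
\end{align*}
are Lagrangian discs, which meet each other only at the origin. They meet $C_\delta$ exactly along their boundaries $a$ and $b$, and these circles cross once. So $C_\delta-(a\cup b)$ is an open disc. It contains the points where $\cF$ and $e$ meet $C_\delta$.

\subsection{Second building block}
Let $Z$ be the blow-up of $\CP^2$ at the point at infinity of the cubic $y^2=x^3-\delta^2x$. Let $\sigma$ be the exceptional curve and $C'$ the strict transform of the cubic. Then $C'$ is ample, $(C')^2=8$ and $\sigma\cdot C'=1$. With a K\"ahler form that is a multiple of the standard one near the origin, we have Lagrangian discs $L_a',L_b'$ with boundaries $a',b'$, defined as above. The lines $x=\text{constant}$ are the fibers of a ruling of $Z$. They meet $C'$ twice and $\sigma$ once.

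Choose distinct general fibers of this ruling, away from the discs: two for each pair $(j,i)$ with $i\leq s$, and one for each pair with $i=s+1,s+2$. Finally rescale the form so that $C'$ and $C_\delta$ have the same area.

\subsection{The connected sum}

\begin{lemma}\label{lem:neck}
The Gompf connected sum $X'=Y\#_{C_\delta=C'}Z$ can be formed with the following properties. It contains a neck $N\x(-\epsilon,\epsilon)$, where $\pi\colon N\to C_\delta$ is a circle bundle with connection $\theta$, and the symplectic form on the neck is
\begin{equation}\label{eqn:neck}
\pi^*\omega_{C_\delta}+d(\tau\theta),\qquad \tau\in(-\epsilon,\epsilon),
\end{equation}
with $\tau>0$ on the side of $Y$. The four discs glue to two disjoint Lagrangian spheres $S_a,S_b$. These meet the neck in $\tilde a\x(-\epsilon,\epsilon)$ and $\tilde b\x(-\epsilon,\epsilon)$, where $\tilde a,\tilde b$ are closed horizontal lifts of $a,b$.
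\end{lemma}

\begin{proof}
Let $N$ be the circle bundle of the symplectic normal bundle of $C_\delta$. The directions $h>0$ over $a$ and $h<0$ over $b$ define sections $\tilde a,\tilde b$ of $N$, which are antipodal over $a\cap b$. The same holds for the normal circle bundle $N'$ of $C'$.

Choose a symplectomorphism $C_\delta\to C'$ taking $a,b$ to $a',b'$. (Start with a diffeomorphism, and apply Moser's argument with a primitive vanishing on the two circles.) The Euler numbers are opposite, so it lifts to an isomorphism $N\to N'$ reversing the fibers. Every map $a\cup b\to S^1$ extends to the torus, hence we can make this isomorphism match the sections. Take a connection $\theta$ for which $\tilde a,\tilde b$ are horizontal.

Near $a\cup b$, symplectic parallel transport for the function $h$ along rays in $\CC$ gives a tubular neighbourhood of $C_\delta$. Transport along the real axis preserves the planes $\RR\x i\RR$ and $\RR\x\RR$. So in this neighbourhood $L_a,L_b$ are the bundles of rays spanned by $\tilde a,\tilde b$. Extend it to a tubular neighbourhood of all of $C_\delta$ whose fibers are symplectically orthogonal to $C_\delta$.

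The symplectic form agrees along the zero section with the model (\ref{eqn:neck}), where $\tau$ is half the squared norm. Both forms vanish on the two ray bundles. The primitive of their difference given by the radial homotopy therefore vanishes on the ray bundles too. Thus the Moser vector field is tangent to them, and we obtain a symplectic identification with the model in which $L_a,L_b$ are still the ray bundles. Do the same in $Z$, with $\tau<0$. The sum is $X'=(Y-C_\delta)\cup N\cup(Z-C')$, and the assertions follow.
\end{proof}

After an isotopy near their intersections with $C_\delta$ and $C'$, the chosen curves of $Y$ and $Z$ coincide with normal fibers there \cite[Lemma 2.3]{Go}. So they enter the neck as cylinders $\pi^{-1}(z)\x\{\tau\}$ over finitely many points $z$ of the disc $C_\delta-(a\cup b)$.

We join these cylinders using the following observation. For any path $z(\tau)$ in $C_\delta$, the annulus
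\[
\bigcup_\tau\ \pi^{-1}(z(\tau))\x\{\tau\}
\]
is symplectic. Indeed, (\ref{eqn:neck}) takes the value $1$ on the pair formed by $\partial_\tau+\dot z$ and the generator of the circle action. Hence any braid on $C_\delta$ gives a collection of disjoint symplectic annuli. The annulus over a strand meets $S_a$ (respectively $S_b$) transversely, once for each transverse crossing of the strand with $a$ (respectively $b$). Crossings in the same direction give the same sign.

We match the ends of the curves as follows.
\begin{itemize}
\item For $i\leq s$, join $F_{ji}$, $F'_{ji}$ and the two corresponding fibers of $Z$ in a cycle of four spheres.
\item For $i=s+1,s+2$, join $F'_{ji}$ to the corresponding fiber of $Z$ at both ends.
\end{itemize}
In each case we get a symplectic torus $D'_{ji}\subset X'-\Theta$. We choose the braid to be constant for $\tau\geq0$, and to satisfy:
\begin{itemize}
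\item the strands of $D'_{ji}$ cross $b$ exactly $g_{ji}-1$ times, always in one fixed direction;
\item they cross $a$ exactly once if $i=s+2$, and not at all otherwise.
\end{itemize}
This is achieved by moving the points one at a time. The tori $D'_{ji}$ meet each other only in $Y$, so they satisfy (1) of Theorem \ref{thm:four}.

\subsection{Raising the genus}
Fix $0<\tau_1<\tau_2<\epsilon$, and consider the rim tori
\[
R_1=\pi^{-1}(a)\x\{\tau_1\},\qquad R_2=\pi^{-1}(a)\x\{\tau_2\}.
\]
They are Lagrangian and disjoint from all the $D'_{ji}$, and each meets $S_b$ transversely at one point. Lagrangian surgery \cite{P} at $S_b\cap R_1$ produces an embedded Lagrangian torus $T$. It meets $R_2$ transversely once, so its homology class is not torsion. It meets $D'_{ji}$ transversely in $g_{ji}-1$ points, and we orient $T$ so that all these intersections are positive. By \cite[Lemma 1.6]{Go}, an arbitrarily small perturbation of the symplectic form makes the oriented torus $T$ symplectic. The $D'_{ji}$ and $\Theta$ stay symplectic.

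Let $V$ be the result of $0$-surgery on the trefoil. It is a torus bundle over the circle, and a meridian $m$ of the knot is a section. The manifold $S^1\x V$ has a symplectic form for which the torus fibers and the section $S^1\x m$ of $S^1\x V\to T^2$ are symplectic \cite{FS}. Define
\[
X=X'\,\#_{T=S^1\x m}\,(S^1\x V).
\]
We choose the identification so that $m$ corresponds to the curve $\tilde a\x\{\tau_1\}\subset T$.

Attach to $D'_{ji}$ one torus fiber at each point of $D'_{ji}\cap T$. By \cite[Lemma 24]{MRT}, this gives a connected symplectic surface $D_{ji}\subset X-\Theta$, of genus $1+(g_{ji}-1)=g_{ji}$. Different points use different fibers, so (1) of Theorem \ref{thm:four} still holds. Also
\[
\chi(X)=\chi(X')=\chi(Y)+\chi(Z)=s+25.
\]

To check (4), join $e\subset Y$ to $\sigma\subset Z$ by an annulus over a path in $C_\delta-(a\cup b)$. The resulting sphere has self-intersection $-2-1=-3$ and avoids $\Theta$ and $T$. So $X-\Theta$ is not spin.

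\section{The fundamental group}\label{sec:pi1}

It remains to prove (2) and (3) of Theorem \ref{thm:four}. Note that (2) gives $\pi_1(X)=1$, and then $b_2(X)=\chi(X)-2=s+23$. We use two classical facts.

\begin{itemize}
\item[(L)] Let $W$ be a closed ball in $\CC^2$, or the complement of a small tubular neighbourhood of a smooth ample curve in a projective surface. If $B\subset W$ is a complex curve transverse to $\partial W$, then $\pi_1(\partial W-B)\to\pi_1(W-B)$ is onto. This is the Lefschetz theorem for complements \cite{GM}.
\item[(N)] Let $U\to B$ be a surjective morphism from a smooth surface to a smooth curve, with connected general fiber $F$. If every fiber has a component of multiplicity one, then $\pi_1(F)\to\pi_1(U)\to\pi_1(B)\to1$ is exact \cite[Lemma 1.5]{N}.
\end{itemize}

Let $D'$ be the union of some of the tori $D'_{ji}$, and let $\cF_{D'}\subset\cF$ be the union of the corresponding complex curves in $Y$. Then there is a surjection
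\begin{equation}\label{eqn:onto}
\pi_1(Y-\Theta-C-\cF_{D'})\longrightarrow\pi_1(X'-\Theta-D').
\end{equation}
To see this, note that removing the small balls where we modified $C$ and $\cF$ does not change the first group. By (L), no generators are added when we put these balls back with the modified curves, or when we attach the side of $Z$. The complement of the annuli in the neck is a product.

\begin{proposition}\label{prop:one}
For each $j$, the space $X'-\Theta-\bigcup_iD'_{ji}$ is simply connected.
\end{proposition}

\begin{proof}
For $i\leq s$, the sphere $E_i$ meets $\Theta\cup\bigcup_{i'}D'_{ji'}$ in a single point, which lies on $D'_{ji}$. So the meridians of these tori are trivial, and the group in question is
\[
G=\pi_1(X'-\Theta-D'_{j,s+1}-D'_{j,s+2}).
\]
By (\ref{eqn:onto}), $G$ is a quotient of $\pi_1(U)$, where $U=Y-\Theta-C-F'_{j,s+1}-F'_{j,s+2}$. The ruling $\varphi_j$ maps $U$ onto $\CC^*$, with general fiber $\CC^*$, and (N) applies by Lemma \ref{lem:conics}. So $\pi_1(U)$ is generated by a meridian $\mu$ of $C$, lying in a fiber, and a meridian of $F'_{j,s+1}$. These commute, since the fibration is trivial near $F'_{j,s+1}$. Hence $G$ is abelian.

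Write $G$ additively, and let $\gamma_1,\gamma_2$ be the meridians of $D'_{j,s+1}$ and $D'_{j,s+2}$. A general fiber of $\varphi_j$, a general fiber of $\varphi_{j+1}$, the curve $\sigma$ and the sphere $S_a$ give respectively
\[
2\mu=0,\qquad 2\mu+\gamma_1+\gamma_2=0,\qquad -\mu+\gamma_1+\gamma_2=0,\qquad \gamma_2=0.
\]
Therefore $\mu=\gamma_1=0$.
\end{proof}

\begin{proposition}\label{prop:all}
The group $A=\pi_1(X'-\Theta-\bigcup_{j,i}D'_{ji})$ is abelian.
\end{proposition}

\begin{proof}
Let $H_j\subset A$ be the image of the fundamental group of a general fiber of $\varphi_j$ on $Y-\Theta-C-\cF$. It is a normal subgroup, by (N) and (\ref{eqn:onto}). Since $f_j\cdot f_l>0$, it contains a meridian of every $D'_{li}$ with $l\neq j$. These meridians normally generate $A$, by Proposition \ref{prop:one}. Thus $H_j=A$.

Each torus $D'_{ji}$ contains the part of the general fiber $F'_{ji}$ lying outside the neck. All other curves cross $F'_{ji}$ transversely and at distinct points. So near $F'_{ji}$, the space $Y-\Theta-C-\cF$ is the product of a punctured disc and a general fiber. Hence a meridian of $D'_{ji}$ commutes with $H_j=A$. The group $A$ is normally generated by these central elements, so it is abelian.
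\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:four}]
Let $D'$ be a union of tori $D'_{ji}$, and $D\subset X$ the corresponding union of surfaces $D_{ji}$. It is enough to show that $\pi_1(X-\Theta-D)$ is a quotient of $\pi_1(X'-\Theta-D')$.

The torus $R_2$ avoids $\Theta\cup D'$ and meets $T$ once. So a meridian of $T$ is the commutator of $\tilde a\x\{\tau_2\}$ and a circle fiber. The first of these loops bounds the part of $S_a$ on the side $\tau\geq\tau_2$, which avoids $\Theta\cup D'\cup T$. Thus the meridian is trivial, and removing $T$ does not change $\pi_1(X'-\Theta-D')$. In the same way $\tilde a\x\{\tau_1\}$ bounds a disc in $X'-\Theta-D'$. So the loop $m$ is trivial in $X-\Theta-D$.

The piece that we attach is $S^1\x(\text{trefoil exterior})$ with finitely many fibers removed. It fibers over a punctured torus, and its fundamental group is generated by loops in its boundary and by the group of the fiber. The latter lies in the image of the knot group of a slice $\{\mathrm{pt}\}\x(\text{trefoil exterior})$ that avoids $D$. A knot group is normally generated by the meridian $m$. Hence the group of the fiber dies, and no generators are added.
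\end{proof}

\section{The K-contact manifolds}\label{sec:kcontact}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\bt(M)\leq1$, then $M$ has a semi-regular Sasakian structure \cite{MT2}. So let $\bt(M)\geq2$, put $k=b_2(M)$ and $s=k-7$. Then $s\geq0$ and $\bt(M)\leq s+2$. Let $p_1,\ldots,p_r$ be the primes dividing the order of the torsion of $H_2(M,\ZZ)$. We can write
\[
H_2(M,\ZZ)=\ZZ^k\oplus\bigoplus_{j=1}^r\bigoplus_{i=1}^{s+2}\ZZ_{m_{ji}}^{2g_{ji}},
\]
where $g_{ji}\geq1$ and $m_{ji}$ is a power of $p_j$, possibly equal to $1$.

Take the manifold of Theorem \ref{thm:four} and contract $\Theta$ symplectically \cite[Proposition 11]{Mu2}. We obtain an orbifold with $b_2=s+8=k+1$ and one cyclic singular point. Its order is the determinant $3\cdot15-14=31$ of the chain. Give $D_{ji}$ the multiplicity $m_{ji}$, and call $\cX$ the resulting symplectic cyclic orbifold.

By (3), the group $\pi_1^{\orb}(\cX)$ is abelian. By (2), for each $j$ it is generated by the meridians of the surfaces $D_{li}$ with $l\neq j$, whose orders are powers of the $p_l$. So its order is finite, has no prime factors other than $p_1,\ldots,p_r$, and is prime to each of them. Thus $\pi_1^{\orb}(\cX)=1$. By (4) and Lemma \ref{lem:odd}, $K\notin2\Lambda$.

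At most $k-5$ multiplicities are even. So by (\ref{eqn:Lambda}) the image of $\Lambda_0$ in $\Lambda/2\Lambda$ has dimension at least $6$. If $M$ is spin, put $B_1=0$. Otherwise take $B_1\in\Lambda_0$ with $B_1\not\equiv0$ and $B_1\not\equiv K$ modulo $2\Lambda$.

The restriction of $\Lambda_0$ to the link of the singular point is onto $\ZZ_{31}$, because $X^o$ is simply connected. As $31$ is odd, there is $B_2\in\Lambda_0$ such that
\[
L_0=K+B_1+2B_2
\]
is faithful at the singular point. It is faithful elsewhere since $K$ is, and $L_0\notin2\Lambda$. Lemma \ref{lem:bundle} gives a simply connected K-contact manifold $M'$, which is spin if and only if $M$ is. By Theorem \ref{thm:homology}, $H_2(M',\ZZ)\cong H_2(M,\ZZ)$. Both Barden invariants lie in $\{0,\infty\}$, so $M'$ is diffeomorphic to $M$.

If $\bt(M)\leq k-20$, take $s=k-22$ and do not contract $\Theta$. The same argument applies, and the base has no singular points.
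\end{proof}

Corollary \ref{cor:stable} follows, since adding six copies of $S^2\x S^3$ raises $b_2$ by $6$ and changes neither $\bt(M)$ nor $i(M)$.

\section{The case $\bt(M)=b_2(M)+1$}\label{sec:extremal}

\subsection{Obstructions}
The two manifolds of Theorem \ref{thm:no} exist by \cite{S}, and they clearly satisfy the G-K condition. Suppose that one of them is K-contact. Then it is a Seifert bundle over a symplectic cyclic orbifold $\cX$ with $\pi_1^{\orb}(\cX)=1$. In particular $X^o$ is simply connected.

\begin{proof}[Proof of Theorem \ref{thm:no} for $b_2=1$]
Here $b_2(X)=2$. The space $X$ has a resolution which is a closed symplectic $4$-manifold with the same $b_1$ and $b_2^+$ \cite[Theorem 1.5]{Ch}. Since $b_1=0$, the number $b_2^+$ is odd. So the intersection form of $X$ has signature $(1,1)$.

By Theorem \ref{thm:homology}, for $j=1,2,3$ there are two disjoint isotropy surfaces, of genera $2j-1$ and $2j$, which form a basis of $H_2(X,\QQ)$. One surface of each pair has negative square. These three negative surfaces are distinct, as their genera differ, so their pairwise intersection numbers are non-negative. But in a plane of signature $(1,1)$ the vectors of negative square form two opposite cones, and any two vectors in the same cone have negative product. This is a contradiction.
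\end{proof}

The next argument follows the outline of Koll\'ar's obstruction for Sasakian structures \cite{K}. An elementary estimate takes the place of the algebro-geometric bound on the number of singular points.

\begin{proof}[Proof of Theorem \ref{thm:no} for $b_2=0$]
By Theorem \ref{thm:homology}, $b_2(X)=1$ and there are isotropy surfaces $D_g$ of genus $g$, for $1\leq g\leq14$. As $X^o$ is simply connected, $H^2(X^o,\ZZ)=\ZZ H$, where we take $H$ positive with respect to the symplectic class. There is an exact sequence
\[
0\to H^2(X,\ZZ)\to H^2(X^o,\ZZ)\to\bigoplus_x\ZZ_{d(x)}\to0.
\]
So the $d(x)$ are pairwise coprime. If $\Delta=\prod d(x)$, then $\Delta H$ generates $H^2(X,\ZZ)$, and duality gives $H^2=1/\Delta$.

Write $[D_g]=n_gH$, with $n_g>0$, and $K_0=\kappa H$. The image of $[D_g]$ in $\ZZ_{d(x)}$ is a generator if $x\in D_g$, and zero otherwise. Hence $d(x)$ divides $n_g$ if and only if $x\notin D_g$. The splitting of $T\cX$ along $D_g$, together with (\ref{eqn:K}), gives the usual adjunction formula
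\begin{equation}\label{eqn:adj}
\frac{n_g(n_g+\kappa)}{\Delta}=\chi_g:=2g-2+\sum_{x\in D_g}\Big(1-\frac1{d(x)}\Big).
\end{equation}
In particular $n_g+\kappa\geq0$. The number $n_g$ determines the singular points on $D_g$, and then it determines $g$ by (\ref{eqn:adj}). So the $n_g$ are distinct.

We first bound $\Delta$. Let $\Delta_g=\prod_{x\in D_g}d(x)$. Every point lies on at most two surfaces, so $\prod_g\Delta_g\leq\Delta^2$. Therefore there are two indices $g,g'$ with $\Delta_g,\Delta_{g'}\leq\Delta^{2/13}$. Say $n_g>n_{g'}$. Both numbers are divisible by every $d(x)$ with $x\notin D_g\cup D_{g'}$. So $n_g-n_{g'}\geq\Delta/(\Delta_g\Delta_{g'})$, and also $n_g\geq\Delta/\Delta_g$. It follows that
\[
\chi_g\geq\chi_g-\chi_{g'}=\frac{(n_g-n_{g'})(n_g+n_{g'}+\kappa)}{\Delta}\geq\frac{\Delta}{\Delta_g^2\Delta_{g'}}\geq\Delta^{7/13}.
\]
On the other hand, $\chi_g\leq26+\log_2\Delta_g\leq26+\frac2{13}\log_2\Delta$. These inequalities force $\Delta<2310=2\cdot3\cdot5\cdot7\cdot11$. So $X$ has at most four singular points, and at least six of the surfaces $D_g$ avoid them.

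For such a surface $n_g=\Delta u$, where $u\geq1$ is an integer with $\Delta u+\kappa\geq0$. Equation (\ref{eqn:adj}) reads $2g-2=Q(u)$, where $Q(u)=u(\Delta u+\kappa)$. Let $u_0$ be the least positive integer with $\Delta u_0+\kappa\geq0$. For $u\geq u_0$,
\[
Q(u+1)-Q(u)=(\Delta u+\kappa)+\Delta(u+1)\geq2(u-u_0)+2.
\]
Hence $Q(u_0+n)\geq n(n+1)$ for all $n\geq0$. Since $2g-2\leq26$, only five values of $u$ are possible. They cannot account for six different genera.
\end{proof}

\subsection{Examples}
We run the construction of \cite[Section 3]{CMST} with a pencil of hyperelliptic curves in place of plane curves.

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Write the Hirzebruch surface $\mathbb{F}_g$ as the union of $\CC^2$, the negative section $\sigma$ and a fiber $F_\infty$. Consider the function $h=y^2-x^{2g+1}$ on $\CC^2$. In the coordinates $w=1/x$, $z=x^g/y$ at $\sigma\cap F_\infty$, it is $(w-z^2)/(z^2w^{2g+1})$. For $c\neq0$, the closures $Q_c$ of the curves $h=c$ are smooth of genus $g$. They meet only at that point, where they are transverse to $\sigma$ and have contact of order $4g+4$ with each other.

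Blow up $4g+4$ times to separate them. Then $h$ becomes a fibration over $\CP^1$. The last exceptional curve $S$ is a section, and $F_\infty$ has multiplicity $2g+1$ in the fiber over $\infty$. Choose distinct $c_0,\ldots,c_k\neq0$, and blow up $S\cap Q_{c_i}$ for $1\leq i\leq k$, with exceptional curves $E_i$. The curve $\sigma$, the first $4g+3$ exceptional curves and $S$ form a chain with self-intersections $-g-1,-2,\ldots,-2,-k-1$. Contracting it gives a projective surface $X$ with one cyclic singular point $x_0$ and $b_2(X)=k+1$.

The images $D_i$ of the curves $Q_{c_i}$ are disjoint. The curve $D_0$ passes through $x_0$ as a coordinate axis, and the others lie in $X^o$ and have square $-1$. Give $D_i$ the multiplicity $p^{i+1}$. This defines a K\"ahler orbifold $\cX$ with $h^{2,0}=0$.

The preimage under $h$ of a small disc around $0$ is contractible, since $h$ is quasi-homogeneous. So by (N), $h$ identifies $\pi_1(\CC^2-\bigcup Q_{c_i})$ with the free group on loops $\gamma_0,\ldots,\gamma_k$ around the points $c_i$. Adding $E_i$ kills $\gamma_i$ for $i\geq1$, and adding $F_\infty$ gives $\gamma_0^{2g+1}=1$. Since $p\nmid2g+1$, we have $\pi_1^{\orb}(\cX)=1$.

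The bundle $L_0=\sum\cO_i$ is faithful. This includes the point $x_0$, where the isotropy group acts faithfully on the direction normal to $D_0$. We now distinguish three cases.
\begin{itemize}
\item If $p=2$, then $L_0\notin2\Lambda$. Lemma \ref{lem:bundle} gives a Sasakian manifold, which is spin by the G-K condition, as $t(2)=k+1$.
\item If $p$ is odd and $d(x_0)$ is even, the isotropy group at $x_0$ contains $-\mathrm{Id}$. It acts trivially on $K$ and on $2\Lambda$, but not on $L_0$. So neither $L_0$ nor $K-L_0$ is in $2\Lambda$.
\item If $p$ and $d(x_0)$ are odd, all isotropy groups have odd order. So we can change $L_0$ to any class modulo $2\Lambda$ while keeping it faithful. We choose a class different from $0$ and $K$.
\end{itemize}
In the last two cases $K\notin2\Lambda$ by Lemma \ref{lem:odd}, because $D_1^2=-1$. So Lemma \ref{lem:bundle} gives a non-spin Sasakian manifold. In all cases the manifold is simply connected, and its homology is given by Theorem \ref{thm:homology}.
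\end{proof}

\end{document}
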